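# Recovering the environment of a randomly biased walk on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what one trajectory of a randomly biased walk on a Galton–Watson tree reveals about its environment, for an arbitrary reproduction point process with bounded offspring. Suppose first that only the distance to the root is observed. We prove that it determines the law of the environment, in recurrent and transient cases alike, unless the probability of a step towards the root is deterministic. For recurrent walks on trees without leaves, $n$ steps suffice to reconstruct $c\log n$ generations of the tree with their transition probabilities, and to estimate the law at a polynomial rate. When the whole trajectory is observed, we determine the optimal exponent of non-parametric estimation in every recurrent regime.

## 1. Introduction

This paper deals with the inverse problem for random walks in random environment on a supercritical Galton–Watson tree: one trajectory is observed, while the tree and the transition probabilities are unknown. Our first aim is to recover them from the distance to the root alone. The second is to find the best rate of estimation when the whole trajectory is available.

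We begin with the model. Fix $K\ge2$ and let $\mathbb U=\bigcup_{k\ge0}\{1,\dots,K\}^k$, with root $e$. We write $|x|$ for the generation of $x$, $x^*$ for its parent, and $y\le x$ when $y$ is $x$ or an ancestor of $x$. The root receives an extra parent $e^*$, with $|e^*|=-1$. Let $\mathcal M$ be the set of laws of probability vectors $p=(p_0,\dots,p_K)$ that are invariant under permutations of $p_1,\dots,p_K$.

Given $\mu\in\mathcal M$, the environment $\mathcal E=(p(x))_{x\in\mathbb U}$ is i.i.d. with law $\mu$. The walk $(X_n)$ starts at $e$. From $x$ it jumps to $x^*$ with probability $p_0(x)$ and to $xi$ with probability $p_i(x)$. From $e^*$ it jumps to $e$. The *children* of $x$ are the $xi$ with $p_i(x)>0$, and for such a child $y=xi$ we put $p_y=p_i(x)$. The descendants of $e$ form a Galton–Watson tree $\mathbb T$ with offspring variable $\nu=\#\{i\ge1:p_i>0\}$. We denote by $\mathbb P$ the annealed law, and by $\mathbb P^*$ this law conditioned on the survival of $\mathbb T$.

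**Assumption 1.** $p_0>0$ almost surely, and $\mathbb E[\nu]>1$.

With $A_i=p_i/p_0$, this is the walk of Lyons and Pemantle [15], whose potential is the branching random walk with displacements $-\log A_i$. Siblings may be dependent in any way. The labels $1,\dots,K$ need not be observed: giving each newly discovered child a uniformly chosen free label produces a path with the law of $X$.

The regime of the walk is read from $\psi(s)=\log\mathbb E\sum_{i:A_i>0}A_i^s$, see [9, 15]. Our quantitative results use the following condition, which implies recurrence.

**Assumption 2.** $\psi$ is finite on a neighbourhood of $[0,2]$ and $\inf_{[0,1]}\psi\le0$. Let $t_0$ be its first positive zero. We are in the *fast case* if $t_0=1$ and $\psi'(1)<0$, and in the *slow case* otherwise. In the fast case we put $\kappa=\inf\{s>1:\psi(s)=0\}\in(1,\infty]$, and we require $\psi$ to be finite on a neighbourhood of $[0,\kappa]$ (of $[0,\infty)$ if $\kappa=\infty$).

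Inference from one trajectory goes back to Adelman and Enriquez [1]. On $\mathbb Z$, parametric estimation was studied in [6] and non-parametric estimation in [7, 12]. Andreoletti and Diel [3] treated recurrent walks on trees, motivated by the unzipping of RNA. They assume i.i.d. siblings and a known mean offspring, and give upper bounds for the estimation of the law of one displacement. They present this as a first step towards the law of the whole branching random walk. In all these works the position of the walk is observed.

### 1.1. Reconstruction from the distance to the root

An unzipping experiment measures an extension and does not tell which branch is open. Its natural counterpart in the model is $|X_n|$. On $\mathbb Z$ this makes little difference. On a tree, each observed value is compatible with exponentially many vertices.

If $p_0$ is deterministic, then $|X_n|$ is a birth and death chain whose law depends only on $p_0$. Our first theorem says that this is the only obstruction. It needs neither recurrence nor moment conditions.

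**Theorem 1.1.** *There are estimators $\hat\mu_n$, functions of $(|X_k|)_{k\le n}$, with the following property. If Assumption 1 holds and $p_0$ is not almost surely constant, then $\hat\mu_n\to\mu$ weakly, $\mathbb P^*$-almost surely.*

For recurrent walks, the environment itself can be recovered. Two environments are *$(g,\varepsilon)$-close* if their trees, cut at generation $g$, are isomorphic as rooted trees, in such a way that corresponding probabilities $p_y$ differ by at most $\varepsilon$. Let $W$ be the $1$-Wasserstein distance associated with the $\ell^1$ norm.

**Theorem 1.2.** *There are estimators $\hat{\mathcal E}_n$ and $\tilde\mu_n$, functions of $(|X_k|)_{k\le n}$ and $K$ only, with the following property. Suppose that Assumptions 1 and 2 hold, that $\nu\ge1$ almost surely, and that $p_0$ is not almost surely constant. Then there is $c=c(\mu)>0$ such that, with probability tending to $1$,*

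1. *$\hat{\mathcal E}_n$ and $\mathcal E$ are $(\lfloor c\log n\rfloor,n^{-1/10})$-close;*
2. *$W(\tilde\mu_n,\mu)\le n^{-c}$.*

Up to the constant, $c\log n$ is the number of generations that $n$ steps can cover. No smoothness of $\mu$ is assumed. For instance, the theorem applies to the recurrent $\lambda$-biased walk on any non-regular Galton–Watson tree with $1\le\nu\le K$. We do not know the best exponent in the second assertion, and our proof does not cover trees with leaves.

Other partial observations have been considered: return times on finite graphs [4], and the transition probabilities met by a walk on $\mathbb Z$ [10, 13]. We know of no earlier reconstruction result from the distance to the root.

### 1.2. Optimal non-parametric estimation of the law of the environment

We now observe $(X_k)_{k\le n}$. As in [3], put $\rho_i=1/(1+A_i)$, so that $\rho_i<1$ exactly when $p_i>0$. We estimate $F=(F_1,\dots,F_K)$, where
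$$F_q(u)=\mathbb P(\rho_i<1\text{ and }\rho_i\le u_i\text{ for all }i\le q),\qquad u\in[0,1]^q .$$
By inclusion–exclusion, $F$ determines $\mu$. The function estimated in [3] is $F_1/F_1(1)$.

For $\gamma>0$, let $\mathcal C^\gamma$ be the space of functions whose derivatives of order $\lceil\gamma\rceil-1$ are Hölder with exponent $\gamma-\lceil\gamma\rceil+1$. We write $F\in\mathcal C^\gamma$ when all the $F_q$ belong to it. Set $\gamma'=\min(\gamma,1)$, $\beta=2\gamma-\gamma'$, and
$$r=\min\Big(\frac{t_0}2,\ \frac{\gamma t_0}{\beta+2t_0}\Big)\ \text{ in the slow case},\qquad r=\frac{\gamma}{\min(\beta+2\kappa,\ 2\beta+4)}\ \text{ in the fast case}.\tag{1.1}$$

**Theorem 1.3.**

1. *Fix an integer $d\ge0$. There are estimators $\hat F_n$, functions of $(X_k)_{k\le n}$, $K$ and $d$ only, with the following property. If Assumptions 1 and 2 hold and $F\in\mathcal C^\gamma$ with $\gamma\le d+1$, then for every $\varepsilon>0$,*
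$$n^{r-\varepsilon}\|\hat F_n-F\|_\infty\to0\quad\text{in }\mathbb P^*\text{-probability}.$$
2. *Fix $\gamma>0$, a supercritical offspring law on $\{0,\dots,K\}$, and either $t_0\in(0,1]$ (slow case) or $\kappa\in(1,\infty]$ (fast case). Consider the laws $\mu$ with these parameters which satisfy Assumptions 1 and 2, have i.i.d. sibling displacements, and have $F\in\mathcal C^\gamma$. There is a probability $\Pi$ on this class such that, for all estimators $\tilde F_n$ based on $(X_k)_{k\le n}$ and every $\varepsilon>0$,*
$$\int\mathbb P^*_\mu\big(\|\tilde F_n-F_1\|_\infty\le n^{-r-\varepsilon}\big)\,\Pi(d\mu)\to0 .$$

Thus $r$ is the best exponent that an estimator can achieve for every law of the class. The joint law of a whole family of siblings is estimated at the same rate as one marginal. If $2t_0\le\gamma'$, the rate is the inverse square root of the range, as if the environment were read directly at every visited vertex.

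Balancing the two terms in the risk bound of [3, Theorem 1.7] gives (1.1) with $2\gamma$ in place of $\beta$, which is strictly worse in every regime. (The exponents displayed in Corollary 1.6 of the arXiv version of [3] are twice those balanced values. By the second assertion above, they cannot hold.)

The upper bound comes from a non-asymptotic inequality. Let $T^m$ be the time of the $m$-th visit to $e^*$, and let $N^m_x$ be the number of jumps from $x$ to $x^*$ up to $T^m$. The *heavy range* of [3] is
$$R^m_\alpha=\#\{x:N_x^m\ge\alpha\}.$$

**Theorem 1.4.** *Suppose that Assumption 1 holds, that the walk is recurrent, and that $F\in\mathcal C^\gamma$ with $\gamma\le d+1$. Let $m(n)=\max\{m:T^m\le n\}$, with $T^0=0$, and let $R_j=R^{m(n)}_{K4^j}$. For $n\ge2$, with probability at least $1-1/n$,*
$$\|\hat F_n-F\|_\infty\le C\sqrt{\log n}\ \sum_{j\ge0}2^{-j\gamma}\min\Big(1,\sqrt{2^{j\beta}/R_j}\Big).$$
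*The constant $C$ depends only on $K$, $d$, $\gamma$ and the Hölder norms of the $F_q$.*

### 1.3. Overview of the proofs

An excursion of $|X|$ codes a plane tree. The probabilities of such trees at a vertex are the moments of a measure with one atom for each child. For Theorem 1.1, we show that surviving siblings give distinct atoms, which separates their contributions to the annealed law. For Theorem 1.2, we isolate the atoms by interpolation polynomials and repeat this generation after generation. The main point is that the total loss of precision over $g$ generations is only exponential in $g$, simultaneously along all branches.

The estimator of Theorem 1.4 has one term for each scale $2^{-j}$, computed from the edges crossed at least $K4^j$ times. The lower bound uses perturbations that are almost invisible on edges crossed less often.

Several ideas come from elsewhere. Fresh vertices are used in [1], and the branching structure of local times in [2, 3]. The statistics of Section 4 are weighted tree homomorphism counts, as in [8]. Interpolation polynomials are a standard tool in the method of moments [16]. The decomposition into scales is that of multilevel Monte Carlo [11]. Perturbations with vanishing moments are classical for mixtures; see [14] for i.i.d. binomial samples.

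Section 2 collects facts on local times. Theorems 1.1 and 1.2 are proved in Sections 3 and 4, and Theorems 1.3 and 1.4 in Section 5. The positive constants $c$ and $C$ may change from one line to the next.

## 2. Preliminaries on the local times

In this section Assumption 1 holds and the walk is recurrent. Given $\mathcal E$, attach to each $x$ an independent sequence $Y(x)$ of i.i.d. letters in $\{0,\dots,K\}$ with law $p(x)$. At its $k$-th visit to $x$, the walk follows the $k$-th letter. Cutting $Y(x)$ after each letter $0$ divides it into *cycles*.

We have $N_e^m=m$, and $N^m_{xi}$ is the number of letters $i$ in the first $N^m_x$ cycles of $Y(x)$. The path up to $T^m$ uses exactly these cycles, and $T^m=2\sum_xN^m_x-1$. In particular, $N^m_x$ depends only on the sequences attached to the strict ancestors of $x$.

**Lemma 2.1.** *Fix $m,\alpha\ge1$. There is an i.i.d. sequence of copies of $Y(e)$ whose first $R^m_\alpha$ terms are the $Y(x)$ with $N^m_x\ge\alpha$, listed in breadth-first order.*

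*Proof.* Run through $\mathbb U$ in breadth-first order. Select $x$ if $N^m_x\ge\alpha$, or if $N^m$ vanishes on the whole generation of $x$. Infinitely many vertices are selected, and each decision depends only on earlier generations. A predictable subsequence of an i.i.d. sequence is i.i.d. ∎

Put $a=1$ in the slow case and $a=\min(\kappa,2)$ in the fast case. We use the following result; see [5] for a sharper one in the boundary case.

**Theorem 2.2** ([3, Theorem 1.1]). *Under Assumptions 1 and 2, for each $\theta\ge0$, $\log^+R^m_{m^\theta}/\log m\to\xi(\theta)$ in $\mathbb P^*$-probability. Here $\xi(\theta)=0$ for $\theta\ge1$. For $\theta<1$, with the convention $\infty\cdot0=0$,*
$$\xi(\theta)=t_0(1-\theta)\ \text{ in the slow case},\qquad \xi(\theta)=\max(a-\kappa\theta,\,1-\theta)\ \text{ in the fast case}.$$

The next lemma is also known [3, Remark 1.2]. We include a short derivation.

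**Lemma 2.3.** *Under Assumptions 1 and 2, $\log T^m/\log m\to a$ in $\mathbb P^*$-probability.*

*Proof.* The lower bound follows from $T^m\ge\max(m,R_1^m)$. Given $N_x^m$ and $p(x)$, the mean of $N^m_{xi}$ is $N_x^mA_i(x)$. By Jensen's inequality, $\sum_{|x|=k}(N_x^m)^{t_0}$ is therefore a supermartingale in $k$. Hence $\mathbb P(\max_xN^m_x>m^{1+\varepsilon})\le m^{-\varepsilon t_0}$.

Outside this event, $T^m\le2\sum_{\alpha\le m^{1+\varepsilon}}R^m_\alpha$. Cut the sum at the points $m^{i\varepsilon}$ and apply Theorem 2.2. Since $\theta+\xi(\theta)\le a+\varepsilon$ on $[0,1+\varepsilon]$, the sum is $O(m^{a+3\varepsilon})$ with probability tending to $1$. ∎

## 3. Identification of the law from the distance to the root

For a finite nearest-neighbour path $w=(w_0,\dots,w_l)$ in $\mathbb N$ with $w_0=0$ and $l\ge1$, let
$$Q_\mu(w)=\mathbb P(|X_j|=w_j\text{ for all }j\le l).$$
This makes sense for every $\mu\in\mathcal M$, even if $p_0$ can vanish. It is a finite sum of products of moments of $\mu$, so it is continuous on the compact set $\mathcal M$.

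### 3.1. Estimation of the path probabilities

Let $\tau_k$ be the hitting time of generation $k$. On $\{\tau_k<\infty\}$, let $I_k$ be the indicator that $|X_{\tau_k+j}|=k+w_j$ for all $j\le l$. Let $\hat Q_n(w)$ be the average of the $I_k$ over those $k$ with $\tau_k+l\le n$, and $0$ if there are none.

**Lemma 3.1.** *Under Assumption 1, $\hat Q_n(w)\to Q_\mu(w)$, $\mathbb P^*$-almost surely.*

*Proof.* At time $\tau_k$, the walk has used none of the vectors $p(y)$ with $y\ge X_{\tau_k}$. So $I_k$ has conditional mean $Q_\mu(w)$ given the path up to $\tau_k$. It is determined at time $\tau_k+l\le\tau_{k+l}$. Along each residue class modulo $l$, the variables $(I_k-Q_\mu(w))\mathbf 1_{\{\tau_k<\infty\}}$ are thus bounded martingale differences, and their averages tend to $0$ almost surely. On survival all the $\tau_k$ are finite, since an irreducible chain on an infinite set leaves every finite subset. ∎

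### 3.2. The path probabilities determine the law

**Proposition 3.2.** *Suppose that $\mu$ satisfies Assumption 1 and that $p_0$ is not $\mu$-almost surely constant. If $\mu'\in\mathcal M$ and $Q_{\mu'}=Q_\mu$, then $\mu'=\mu$.*

*Proof.* Let $\mathcal X$ be the set of finite plane trees. We identify a tree with its contour, a path in $\mathbb N$ from $0$ to $0$. Write $[t_1,\dots,t_k]$ for the tree whose root carries the subtrees $t_1,\dots,t_k$, and $\bullet$ for the case $k=0$. Let $\mathsf I_k$ be the line with $k$ edges. Define recursively
$$P_x([t_1,\dots,t_k])=\sum_{i=1}^Kp_i(x)\,p_0(xi)\prod_{l\le k}P_{xi}(t_l).\tag{3.1}$$
Thus $P_x(t)$ is the quenched probability that the walk started at $x$ steps to a child, follows the contour of $t$ from that generation, and steps back to $x$.

We regard $P_x$ as a point of the compact space $\mathcal K=[0,1]^{\mathcal X}$. To a finite sequence $\mathbf t=(t_1,\dots,t_k)$ we associate the monomial $\mathbf t(P)=\prod_lP(t_l)$. By the Stone–Weierstrass theorem, the integrals of monomials determine a finite measure on $\mathcal K$, and likewise on $\mathcal K^2$.

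Let $\pi$ be the law of $P_e$. The points $P_1,\dots,P_K$ attached to the first generation of $\mathbb U$ are i.i.d. with law $\pi$ and independent of $p(e)$.

*Step 1: two measures determined by $Q$.* By the quenched Markov property, $\mathbb E[\mathbf s(P_e)]$ is the value of $Q$ on the contour of $[\mathbf s]$. Similarly, $\mathbb E[\mathbf s(P_e)\sum_{i\ge1}p_i(e)\mathbf t(P_i)]$ is its value on the path made of that contour, one step up, and the contour of $[\mathbf t]$ shifted by $1$. Therefore $\pi$ and
$$\chi=\mathbb E\sum_{i\ge1}p_i(e)\,\delta_{(P_e,P_i)}$$
are the same under $\mu$ and $\mu'$.

*Step 2: the children as atoms.* By (3.1), the sub-probability measure
$$\sigma=\sum_{i\ge1}p_i(e)\,p_0(i)\,\delta_{P_i}$$
satisfies $\int\mathbf t\,d\sigma=P_e([\mathbf t])$ for all $\mathbf t$. The map sending a sub-probability measure on $\mathcal K$ to its moments is a continuous injection of a compact space. Hence $\sigma=\Sigma(P_e)$ for a Borel map $\Sigma$ which does not depend on the law of the environment.

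*Step 3: $\pi$ is not purely atomic.* We work under $\mu$, so that $\lambda=\sup_v\mathbb P(p_0=v)<1$. We have
$$P_e(\mathsf I_k)=\sum_{|x|=k+1}c(x)\,p_0(x),$$
where $c(x)$ depends only on the generations up to $k$ and is positive exactly when $x\in\mathbb T$. Fix $v>0$, and condition on these generations. If all the $c(x)$ vanish, then $P_e(\mathsf I_k)\ne v$. Otherwise, condition also on all vertices of generation $k+1$ except one with $c(x)>0$. This shows that $P_e(\mathsf I_k)=v$ has conditional probability at most $\lambda$.

For any positive numbers $v_k$, it follows that $\mathbb P(P_e(\mathsf I_k)=v_k\text{ for all }k<l)\le\lambda^l$. Survival is the event that all the $P_e(\mathsf I_k)$ are positive. So the set $\mathcal N$ of points of $\mathcal K$ that are not atoms of $\pi$ satisfies $\pi(\mathcal N)\ge\mathbb P(\text{survival})>0$.

*Step 4: the moments.* For integers $s\ge0$, let $b(s)=\mathbb E[p_0(e)^s;\,P_e\in\mathcal N]$, with $0^0=1$. Under either law, almost surely on $\{P_i\in\mathcal N\}$, the point $P_i$ differs from all the other $P_{i'}$. On this event, $\Sigma(P_e)(\{P_i\})=p_i(e)p_0(i)$. By independence, for $s\ge0$,
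$$\int\mathbf 1_{\mathcal N}(P')\,\Sigma(P)(\{P'\})^s\,\chi(dP,dP')=K\,\mathbb E[p_1^{s+1}]\,b(s).\tag{3.2}$$
Likewise, for $q\le K$ and $s_1,\dots,s_q\ge1$,
$$\int\sum_{\substack{P^1,\dots,P^q\in\mathcal N\\ \text{distinct}}}\ \prod_{l\le q}\Sigma(P)(\{P^l\})^{s_l}\,\pi(dP)=\frac{K!}{(K-q)!}\,\mathbb E[p_1^{s_1}\cdots p_q^{s_q}]\prod_{l\le q}b(s_l).\tag{3.3}$$

The left-hand sides are the same under $\mu$ and $\mu'$, and (3.2) is positive by Step 3. Take $q=1$ and $s_1=s+1$ in (3.3), and divide by (3.2). The ratio is $b(s+1)/b(s)$. Since $b(0)=\pi(\mathcal N)$, the positive sequence $b$ is the same under both laws. By (3.3) and exchangeability, so are all the mixed moments of $(p_1,\dots,p_K)$. ∎

### 3.3. Proof of Theorem 1.1

Enumerate the paths as $w^1,w^2,\dots$, and let $\hat\mu_n$ minimize $\sum_j2^{-j}|\hat Q_n(w^j)-Q_{\mu'}(w^j)|$ over $\mu'\in\mathcal M$. The data take finitely many values for each $n$, so this choice is measurable. Then
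$$\sum_j2^{-j}|Q_{\hat\mu_n}(w^j)-Q_\mu(w^j)|\le2\sum_j2^{-j}|\hat Q_n(w^j)-Q_\mu(w^j)|,$$
and the right-hand side tends to $0$, $\mathbb P^*$-almost surely, by Lemma 3.1. Every limit point $\mu'$ of $(\hat\mu_n)$ thus satisfies $Q_{\mu'}=Q_\mu$. It equals $\mu$ by Proposition 3.2. ∎

## 4. Reconstruction of the environment

We work under the hypotheses of Theorem 1.2. In this section, an *environment* is any family $(p(x))_{x\in\mathbb U}$ of probability vectors with $0<p_0(x)<1$.

For a plane tree $t$, let $|t|$ be its number of edges, and define
$$f_x(\bullet)=1,\qquad f_x([t_1,\dots,t_k])=\prod_{l\le k}\ \sum_{y\text{ child of }x}p_y\,f_y(t_l).$$
These numbers lie in $[0,1]$. If $s\cdot t$ is obtained by gluing the roots of $s$ and $t$, then
$$f_x(s\cdot t)=f_x(s)f_x(t),\qquad f_x([t])=\sum_{y\text{ child of }x}p_yf_y(t).\tag{4.1}$$

Say that $[s_1,\dots,s_j]$ *contains* $[t_1,\dots,t_k]$ if $j\ge k$ and $s_l$ contains $t_l$ for every $l\le k$. Start the walk at $x$ and stop it just before it reaches $x^*$. The path $|X|-|x|$ is then the contour of a plane tree. By recurrence, the Markov property and induction on $|t|$, this tree contains $t$ with quenched probability $f_x(t)$. In particular, $f_e(t)$ can be estimated from $|X|$.

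### 4.1. A stability estimate

For two vertices, possibly in different environments, put
$$d_\ell(y,z)=\max_{k\le\ell}|f_y(\mathsf I_k)-f_z(\mathsf I_k)|.$$
The *cost* $\ell(x)$ is the least integer $\ell\ge1$ such that $p_y\ge2^{-\ell}$ for every child $y$ of $x$, and $d_\ell(y,z)\ge2^{-\ell}$ for all distinct children $y,z$. It is infinite if there is no such integer. Both conditions remain true for larger $\ell$.

**Lemma 4.1.** *There is $C_0=C_0(K)$ with the following property. Let $x,x'$ be vertices of two environments, and let $\ell=\max(\ell(x),\ell(x'))$. Suppose that $L\ge C_0\ell$, that $2^{C_0\ell}\varepsilon\le1$, and that $|f_x(t)-f_{x'}(t)|\le\varepsilon$ whenever $|t|\le L$. Then there is a bijection $y\mapsto y'$ between the children of $x$ and those of $x'$ such that*
$$|p_y-p_{y'}|\le2^{C_0\ell}\varepsilon,\qquad|f_y(t)-f_{y'}(t)|\le2^{C_0\ell}\varepsilon\quad\text{for }|t|\le L-C_0\ell .$$

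*Proof.* Put $\delta=2^{-\ell}$ and $H=(4/\delta)^{2K}$. Choose $C_0\ge4K+1$ so that $5H^2/\delta\le2^{C_0\ell}$ for all $\ell\ge1$.

Fix a child $y$ of $x$. At most one child $y'$ of $x'$ satisfies $d_\ell(y,y')<\delta/2$. For each child $z$ of $x$ or of $x'$, other than $y$ and $y'$, choose $k_z\le\ell$ with $|f_y(\mathsf I_{k_z})-f_z(\mathsf I_{k_z})|\ge\delta/2$. Set
$$\varphi(v)=\prod_z\frac{f_v(\mathsf I_{k_z})-f_z(\mathsf I_{k_z})}{f_y(\mathsf I_{k_z})-f_z(\mathsf I_{k_z})}.$$
Then $\varphi(y)=1$, and $\varphi$ vanishes at each such $z$. By (4.1), $\varphi(v)=\sum_sc_sf_v(s)$, where $|s|\le2K\ell$ and $\sum_s|c_s|\le H$. Moreover,
$$\sum_{v\text{ child of }x}p_v\,\varphi(v)f_v(t)=\sum_sc_s\,f_x([s\cdot t]),$$
and the same identity holds for $x'$.

Put $b=p_{y'}\varphi(y')$, with $b=0$ if $y'$ does not exist. Subtracting the two identities gives
$$|p_yf_y(t)-b\,f_{y'}(t)|\le H\varepsilon\qquad\text{for }|t|\le L-2K\ell-1 .$$
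With $t=\bullet$, we get $|p_y-b|\le H\varepsilon\le\delta/2$. So $y'$ exists and $b\ge\delta/2$. For all the above $t$, it follows that $|f_y(t)-f_{y'}(t)|\le4H\varepsilon/\delta$.

This bound applies to the trees $s$ in the expansion of $\varphi$. Hence $|\varphi(y')-1|\le4H^2\varepsilon/\delta$, and $|p_y-p_{y'}|\le5H^2\varepsilon/\delta$. Finally, exchanging the roles of $x$ and $x'$ shows that $y\mapsto y'$ is a bijection. ∎

Call an environment *$(g,B)$-regular* if $\sum_{y\le x}\ell(y)\le B$ for every vertex $x$ of its tree with $|x|<g$.

**Corollary 4.2.** *Consider two $(g,B)$-regular environments whose values $f_e(t)$ differ by at most $\varepsilon\le2^{-2C_0B}$ for all $|t|\le2C_0B$. Then they are $(g,2^{2C_0B}\varepsilon)$-close.*

*Proof.* We match the vertices by induction on the generation. Suppose that $x$ is matched with $x'$, and let $s$ be the sum of the costs of their strict ancestors. The induction hypothesis is that $|f_x(t)-f_{x'}(t)|\le2^{C_0s}\varepsilon$ for $|t|\le C_0(2B-s)$. If $|x|<g$, then $s+\ell(x)+\ell(x')\le2B$. So Lemma 4.1 applies, matches the children, and propagates the hypothesis. ∎

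### 4.2. Regularity of the random environment

**Proposition 4.3.** *There are $b,C>0$, depending on $\mu$, such that for all $g\ge1$ and $B>0$,*
$$\mathbb P(\mathcal E\text{ is not }(g,B)\text{-regular})\le C^g\exp(-bB).$$

*Proof.* Let $p_{\min}$ be the smallest positive number among $p_1,\dots,p_K$. Since $\psi$ is finite near $0$, the Cauchy–Schwarz inequality gives $\mathbb E[p_{\min}^{-s}]<\infty$ for some $s>0$. We first prove that, uniformly over real sequences $(v_k)$,
$$\mathbb P\Big(\max_{k\le\ell}|f_e(\mathsf I_k)-v_k|<2^{-\ell}\Big)\le C\exp(-c\ell).\tag{4.2}$$

As $p_0$ is not constant, there are $\delta_0>0$ and $\lambda<1$ such that $\mathbb P(|p_0-v|<\delta_0)\le\lambda$ for all $v$. For $x\in\mathbb T$, let $w(x)=\prod_{e<y\le x}p_y$. Then
$$f_e(\mathsf I_{k+1})=\sum_{x\in\mathbb T,\ |x|=k}w(x)(1-p_0(x)).$$
Let $z_0=e$, let $z_{k+1}$ be the first child of $z_k$, and put
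$$E_k=\{|f_e(\mathsf I_{k+1})-v_{k+1}|<\delta_0w(z_k)\}.$$
Given the generations before $k$ and all vertices of generation $k$ except $z_k$, the event $E_k$ has probability at most $\lambda$. Hence $\mathbb P(E_0\cap\dots\cap E_{j-1})\le\lambda^j$.

Let $j\le\ell$. The event in (4.2) implies either $E_0\cap\dots\cap E_{j-1}$ or $\delta_0w(z_j)<2^{-\ell}$. By Markov's inequality, the second alternative has probability at most $(\delta_02^\ell)^{-s}\mathbb E[p_{\min}^{-s}]^j$. Taking $j=\lfloor c'\ell\rfloor$ with $c'$ small proves (4.2).

Now fix $x\in\mathbb U$ and $i\le K$, and condition on $(p(y))_{y\ge xi}$. Any pair of distinct labels contains a label $j\ne i$. The family $f_{xj}$ is distributed as $f_e$, and is independent of the conditioning and of the family attached to the other label. By (4.2) and the moment bound on $p_{\min}$, the cost $\ell(x)$ has a uniform exponential tail under this conditioning. So, for some $b>0$,
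$$\mathbb E\big[\exp(b\,\ell(x))\,\big|\,(p(y))_{y\ge xi}\big]\le C .$$

The costs of $xi$ and of its descendants are functions of $(p(y))_{y\ge xi}$. We can therefore apply this bound successively along a branch, starting from the root. For $|x|=g-1$, this gives $\mathbb E\exp(b\sum_{y\le x}\ell(y))\le C^g$. Markov's inequality and a union bound over the $K^{g-1}$ such words finish the proof. ∎

### 4.3. Proof of Theorem 1.2

Put $m=\lfloor n^{1/3}\rfloor$, $B=(\log_2m)/(20C_0)$ and $\varepsilon_m=m^{-1/2}\log m$. By Lemma 2.3, $T^m\le n$ with probability tending to $1$. The estimators are defined arbitrarily when this fails, or when one of the choices below is impossible.

Let $\hat f(t)$ be the proportion of the first $m$ excursions from $e$ to $e^*$ whose plane tree contains $t$. Say that an environment *fits* if $|f_e(t)-\hat f(t)|\le\varepsilon_m$ for all $|t|\le2C_0B$. Among the environments that fit, choose $\hat{\mathcal E}_n$ to be $(g,B)$-regular with $g$ as large as possible. The maximum exists because $g\le B$.

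Under the quenched law the excursions are i.i.d., and there are at most $4^{2C_0B+1}$ trees to consider. By Hoeffding's inequality, $\mathcal E$ fits with probability tending to $1$. By Proposition 4.3, it is also $(g_n,B)$-regular with probability tending to $1$, where $g_n=\lfloor c\log n\rfloor$ and $c\le1$ is small enough. On these events $\hat{\mathcal E}_n$ is $(g_n,B)$-regular too. Corollary 4.2 then shows that the two environments are $(g_n,2m^{1/10}\varepsilon_m)$-close. As $2m^{1/10}\varepsilon_m\le n^{-1/10}$ for large $n$, the first assertion follows.

For the second, let $Z_j$ be the size of generation $j$ of $\mathbb T$. Let $\mu_j$ be the empirical law of the vectors $p(x)$ in this generation, symmetrized in $p_1,\dots,p_K$. Given the earlier generations, these vectors are i.i.d. with law $\mu$. A partition of the simplex into cells of diameter $Z_j^{-1/(K+2)}$ gives
$$\mathbb E[W(\mu_j,\mu)\mid\text{earlier generations}]\le CZ_j^{-1/(K+2)}.$$
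Almost surely, $Z_j$ grows exponentially. By Markov's inequality and the conditional Borel–Cantelli lemma, $W(\mu_j,\mu)\le Z_j^{-1/(K+3)}$ for all large $j$.

Define $Z'_j$ and $\mu'_j$ in the same way from $\hat{\mathcal E}_n$. Let $\mathcal B_j\subset\mathcal M$ be the closed $W$-ball with centre $\mu'_j$ and radius $(Z'_j)^{-1/(K+3)}+2Kn^{-1/10}$. Take the largest integer $J\le\log n$ for which the balls $\mathcal B_j$, $\log\log n\le j\le J$, have a common point, and let $\tilde\mu_n$ be such a point.

By the first assertion, with probability tending to $1$ we have $Z'_j=Z_j$ and $\mu\in\mathcal B_j$ for all $\log\log n\le j<g_n$. Then $J\ge g_n-1$, so $\mu$ and $\tilde\mu_n$ both belong to $\mathcal B_{g_n-1}$. The diameter of this ball is at most $n^{-c'}$ for some $c'>0$. ∎

## 5. Upper and lower bounds for the estimation of the c.d.f.

### 5.1. Upper bounds

Let $U_l$ be the $l$-th smallest of $k$ independent uniform variables on $[0,1]$. Hoeffding's inequality gives
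$$\mathbb P(|U_l-l/k|>t)\le2\exp(-2kt^2).\tag{5.1}$$

**Lemma 5.1.** *There are $k_0$ and $C$, depending only on $d$, with the following property. For $k\ge k_0$ and $u\in[0,1]$, there are $l_0,\dots,l_d\in\{1,\dots,k\}$ and real weights $w_0,\dots,w_d$ such that $|l_b/k-u|\le Ck^{-1/2}$, $\sum_b|w_b|\le C$, and*
$$\sum_bw_b\,\mathbb E[P(U_{l_b})]=P(u)\quad\text{for every polynomial }P\text{ of degree at most }d .$$

*Proof.* Take $l_b=\lceil ku\pm(b+1)M\sqrt k\rceil$, with the sign $+$ if $u\le1/2$ and $-$ otherwise. By (5.1), $V_b=\sqrt k(U_{l_b}-u)/M$ equals $\pm(b+1)+O(1/M)$ in every $L^p$, uniformly in $k$ and $u$. For $M$ large, the matrix $(\mathbb E[V_b^i])_{0\le i,b\le d}$ is therefore close to a fixed invertible Vandermonde matrix. Fix such an $M$, then $k_0$, and solve $\sum_bw_b\mathbb E[V_b^i]=\mathbf 1_{\{i=0\}}$. ∎

Consider a sequence $Y$ distributed as $Y(e)$. For $1\le i\le K$, concatenate its cycles whose index is congruent to $i$ modulo $K$, and keep only the letters $0$ and $i$. Let $S_{k,i}$ be the number of zeros among the first $k$ remaining letters. These counts depend only on the first $Kk$ cycles. Given $p$, the variables $S_{k,1},\dots,S_{k,K}$ are independent binomials with parameters $(k,\rho_i)$. In particular, given $p$, the event $\{S_{k,i}<l\}$ has the same probability as $\{U_l>\rho_i\}$.

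For $k=4^j\ge k_0$ and $u\in[0,1]^q$, put
$$G_j(u)=\prod_{i\le q}\ \sum_{b=0}^dw_b(u_i)\,\mathbf 1\{S_{k,i}<l_b(u_i)\}.$$
Put $G_j=0$ for smaller $j$, including $j=-1$. Let $D_j(u)=G_j(u)-G_{j-1}(u)$, and let $\Delta_j(u)$ be its mean.

**Lemma 5.2.** *The variables $D_j(u)$ are bounded by a constant depending only on $K$ and $d$. Moreover, $F_q=\sum_{j\ge0}\Delta_j$ and*
$$|\Delta_j(u)|\le C2^{-j\gamma},\qquad\mathbb E|D_j(u)|\le C2^{-j\gamma'}.$$

*Proof.* Boundedness follows from Lemma 5.1, and small values of $j$ only affect the constants. We have
$$\mathbb E\prod_{i\le q}\mathbf 1\{S_{k,i}<l_i\}=\mathbb E\,F_q(U^1_{l_1},\dots,U^q_{l_q}),$$
with independent order statistics. By Lemma 5.1, the weights reproduce the Taylor polynomial of $F_q$ at $u$. By (5.1), the remainder contributes $O(k^{-\gamma/2})$. So $|\mathbb EG_j(u)-F_q(u)|\le C2^{-j\gamma}$, which gives the series and the first bound.

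Next, for each node $l=l_b(u_i)$,
$$\mathbb E\big|\mathbf 1\{S_{k,i}<l\}-\mathbf 1\{\rho_i<1,\rho_i\le u_i\}\big|=\mathbb E|F_1(U_l)-F_1(u_i)|\le Ck^{-\gamma'/2}.$$
The weights sum to $1$. Hence $G_j(u)$ is within $C2^{-j\gamma'}$ in $L^1$ of $\prod_{i\le q}\mathbf 1\{\rho_i<1,\rho_i\le u_i\}$. This gives the second bound. ∎

*Proof of Theorem 1.4.* Put $L=\log n$, and let $u$ belong to the grid of mesh $1/n$ in $[0,1]^q$. The variable $D_j(u)$ is observed at each of the $R_j$ vertices with $N_x^{m(n)}\ge K4^j$. Let $\bar D$ and $\bar D^+$ be the averages of $D_j(u)$ and $|D_j(u)|$ over these vertices, and put
$$\hat t=C_1\sqrt{\big(\bar D^++L/R_j\big)L/R_j}.$$
Let $\hat\Delta_j(u)$ be the point of $[\bar D-\hat t,\bar D+\hat t]$ closest to $0$, with $\hat\Delta_j=0$ if $R_j=0$. We estimate $F_q$ by $\sum_j\hat\Delta_j$ on the grid, and by the value at a nearest grid point elsewhere.

For fixed $m$ and $j$, apply Bernstein's inequality to the first $R$ terms of the sequence of Lemma 2.1. The variances of $D_j(u)$ and $|D_j(u)|$ are at most $C\mathbb E|D_j(u)|$. Take a union bound over $m\le n$, $4^j\le n$, $R\le n$, $q$ and $u$, which makes polynomially many events. With probability at least $1-1/n$, all the averages $\bar D$ and $\bar D^+$ are then within
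$$C\sqrt{\big(\mathbb E|D_j(u)|+L/R_j\big)L/R_j}$$
of the corresponding expectations, where $C=C(K,d)$.

On this event, $\bar D^++L/R_j$ and $\mathbb E|D_j(u)|+L/R_j$ are comparable. So, for a suitable $C_1=C_1(K,d)$, the interval above contains $\Delta_j(u)$. By Lemma 5.2,
$$|\hat\Delta_j(u)-\Delta_j(u)|\le\min(|\Delta_j(u)|,2\hat t)\le C\min\Big(2^{-j\gamma},\sqrt{2^{-j\gamma'}L/R_j}\Big).$$
Here we used $\min(2^{-j\gamma},L/R_j)\le\sqrt{2^{-j\gamma'}L/R_j}$. Since $\beta=2\gamma-\gamma'$, summing over $j$ gives the stated bound on the grid.

The discretization adds $Cn^{-\gamma'}$. This is absorbed by the term $j=0$ if $\gamma\ge1$, and by the first term with $4^j>n$ if $\gamma<1$. ∎

We now compute the exponent. Let $\theta^*\in(0,1)$ solve $\xi(\theta)=\beta\theta/2$, and put
$$\Xi(\theta)=\tfrac12\xi(\theta)+\tfrac14\gamma'\theta,\qquad\text{so that}\quad\Xi(\theta^*)=\gamma\theta^*/2 .$$
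In the slow case, $\theta^*=2t_0/(\beta+2t_0)$ and $\Xi$ is affine. In the fast case, $\theta^*=\max\big(\frac{2a}{\beta+2\kappa},\frac2{\beta+2}\big)$ and $\Xi$ is decreasing on $[0,1]$. In both cases, comparison with (1.1) gives
$$\min_{[0,\theta^*]}\Xi=\min\big(\Xi(0),\Xi(\theta^*)\big)=ar.\tag{5.2}$$

*Proof of Theorem 1.3, first assertion.* Let $m=\lfloor n^{1/a-\varepsilon}\rfloor$. By Lemma 2.3, with probability tending to $1$ we have $R_j\ge R^m_{K4^j}$ for all $j$. In the sum of Theorem 1.4, the terms with $K4^j>m^{\theta^*}$ contribute $O(m^{-\gamma\theta^*/2})$.

For the other terms, take a subdivision $0=\theta_0<\dots<\theta_I=\theta^*$ of mesh at most $\varepsilon$. By Theorem 2.2, with probability tending to $1$, we have $R_j\ge m^{\xi(\theta_i)-\varepsilon}$ whenever $m^{\theta_{i-1}}<K4^j\le m^{\theta_i}$. The corresponding term is at most
$$\sqrt{2^{-j\gamma'}/R_j}\le Cm^{-\Xi(\theta_i)+\varepsilon}.$$
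There are $O(\log n)$ such terms. We conclude by (5.2), as $\varepsilon$ is arbitrary. ∎

### 5.2. Lower bounds

Fix the parameters of the second assertion of Theorem 1.3. Given $\nu$, the positive weights $A_i$ will be i.i.d., with a density that we now construct.

*A reference law.* We need a density $f_0$ with compact support in $(0,\infty)$ and a primitive in $\mathcal C^\gamma$, which gives the prescribed regime and satisfies
$$f_0(z)\ge c(z-z_0)^{\gamma'-1}\quad\text{on some interval }(z_0,z_0+\delta_0),\ z_0>0.\tag{5.3}$$
Start from a variable $Z$ whose density has these properties, apart from the regime. A smooth bump will do if $\gamma\ge1$, and $\gamma(z-1)^{\gamma-1}$ on $(1,2)$ if $\gamma<1$. These properties pass to $A=c_sZ^s$ for all $s,c_s>0$.

Choose $c_s$ so that $\psi(t_0)=0$, where $t_0=1$ in the fast case. With $\phi(v)=\log\mathbb E[Z^v]$ and $v=st_0$,
$$t_0\psi'(t_0)=v\phi'(v)-\phi(v)-\log\mathbb E[\nu].$$
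The function $v\phi'(v)-\phi(v)$ increases from $0$ to $\infty$, since $Z$ has no atom. So $\psi'(t_0)=0$ for one value $s^*$, which settles the slow case. If $t_0=1$ and $s<s^*$, we are in the fast case. Then $\kappa\in(1,\infty]$ depends continuously on $s$, equals $\infty$ for small $s$, and tends to $1$ as $s\uparrow s^*$. Every value of $\kappa$ is therefore reached.

*The prior.* Let $\theta\in\{0,\theta^*\}$ achieve the minimum in (5.2). Choose an integer $D\ge1$ such that
$$\xi(\theta')-\xi(\theta)\le D(\theta-\theta')\qquad\text{for }0\le\theta'\le\theta.\tag{5.4}$$
This is possible because $\xi$ is bounded, and Lipschitz near $\theta^*$. Put $h_j=2^{-j}$ and $J_j=(z_0+h_j,z_0+2h_j)$ for $j\ge j_0$, where $j_0\ge0$ and $2h_{j_0}\le\delta_0$.

Fix a normed subspace of $C_c^\infty((0,1))$ of dimension $D+4$. In it, choose a unit vector $\varphi_j$ such that the function
$$g_j(z)=h_j^{\gamma-1}\varphi_j\big((z-z_0-h_j)/h_j\big)$$
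is orthogonal to $1,z,\dots,z^{D-1}$, to $z^{t_0}$ and $z^{t_0}\log z$, and to $z^\kappa$ in the fast case with $\kappa<\infty$. These are at most $D+3$ linear conditions. For $\zeta=(\zeta_j)_{j\ge j_0}$ with $\zeta_j\in[0,1]$, set
$$f_\zeta=f_0+\eta\sum_{j\ge j_0}\zeta_jg_j .$$
Let $\Pi$ be the law of the resulting $\mu$ when the $\zeta_j$ are i.i.d. uniform. We check that it is carried by the required class.

- By (5.3), for $\eta>0$ small enough we have $f_0/2\le f_\zeta\le2f_0$.
- The primitives of the $g_j$ have disjoint supports. They equal $h_j^\gamma$ times rescaled functions from a bounded subset of a finite-dimensional space. So $f_\zeta$ has a primitive in $\mathcal C^\gamma$, and $F\in\mathcal C^\gamma$.
- The values $\psi(t_0)$, $\psi'(t_0)$ and, for finite $\kappa$, $\psi(\kappa)$ do not depend on $\zeta$. By strict convexity, the regime does not either. The case $\kappa=\infty$ means that the weights are at most $1$, which is also preserved.

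If $\zeta$ and $\zeta'$ differ only at index $j$, the equivalence of norms in finite dimension gives
$$\|F_1^\zeta-F_1^{\zeta'}\|_\infty\ge c\,h_j^\gamma|\zeta_j-\zeta'_j|.\tag{5.5}$$

Let $\mathcal L^\zeta_k$ be the annealed law of the first $k$ cycles of $Y(e)$, and let $\mathrm{KL}$ denote relative entropy.

**Lemma 5.3.** *If $\zeta$ and $\zeta'$ differ only at index $j$, then*
$$\mathrm{KL}(\mathcal L_k^\zeta\,|\,\mathcal L_k^{\zeta'})\le C|\zeta_j-\zeta_j'|^2\,h_j^\beta\min\big(1,(kh_j^2)^D\big).$$

*Proof.* Write $h=h_j$, $J=J_j$, $\delta=|\zeta_j-\zeta'_j|$ and $g=f_\zeta-f_{\zeta'}$. The function $g$ is supported in $J$. On $J$ we have $|g|\le C\delta h^{\gamma-1}$ and $f_{\zeta'}\ge ch^{\gamma'-1}$.

Generate $Y(e)$ as the order of the points of independent Poisson processes with rates $1,A_1,\dots,A_K$. Let $\Gamma$ be the time of the $k$-th point of the first process. It is a Gamma$(k)$ variable, independent of the weights. Given $\Gamma$ and the numbers of points of the other processes before $\Gamma$, the law of the first $k$ cycles does not depend on the weights. Revealing these quantities, together with the set $\{i:A_i>0\}$, can only increase the relative entropy.

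Let $\mathsf p_\lambda$ be the Poisson law with mean $\lambda$. Bounding relative entropy by the $\chi^2$ divergence, we obtain $\mathrm{KL}(\mathcal L_k^\zeta\,|\,\mathcal L_k^{\zeta'})\le K\,\mathbb E[\Theta(\Gamma)]$, where
$$\Theta(t)=\sum_{l\ge0}\frac{\big(\int\mathsf p_{tz}(l)g(z)\,dz\big)^2}{\int\mathsf p_{tz}(l)f_{\zeta'}(z)\,dz}\le Ch^{1-\gamma'}\sum_{l\ge0}\frac{\big(\int_J\mathsf p_{tz}(l)g(z)\,dz\big)^2}{\int_J\mathsf p_{tz}(l)\,dz}.$$
The Cauchy–Schwarz inequality gives $\Theta(t)\le Ch^{1-\gamma'}\int g^2\le C\delta^2h^\beta$ for every $t$.

Suppose now that $th^2\le1$. Let $\bar z$ be the geometric mean of the uniform law on $J$. It is within $Ch^2$ of the arithmetic mean, so Jensen's inequality gives $\int_J\mathsf p_{tz}(l)\,dz\ge ch\,\mathsf p_{t\bar z}(l)$. Summing the Poisson weights, we get
$$\Theta(t)\le Ch^{-\gamma'}\iint\exp\Big(\frac{t(z-\bar z)(z'-\bar z)}{\bar z}\Big)g(z)g(z')\,dz\,dz' .$$
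The first $D$ terms of the exponential series integrate to zero. Therefore
$$\Theta(t)\le Ch^{-\gamma'}(th^2)^D\Big(\int|g|\Big)^2\le C\delta^2h^\beta(th^2)^D .$$
We conclude with $\mathbb E[\Gamma^D]\le Ck^D$. ∎

*Proof of Theorem 1.3, second assertion.* Fix $\varepsilon\in(0,1)$, and put
$$m=\lceil n^{1/a+\varepsilon}\rceil,\qquad j=\max(j_0,\lceil\theta\log_4m\rceil),\qquad h=h_j,\qquad B=m^{\xi(\theta)+\varepsilon}.$$
Give each vertex $x$ the charge $\min(1,(N^m_xh^2)^D)$. Let $\mathcal G$ be the event that $T^m\ge n$ and that the total charge is at most $B$.

We claim that $\mathbb P^*(\mathcal G)\to1$ for each fixed $\zeta$. If $\theta=0$, the total charge is at most $R_1^m$. If $\theta=\theta^*$, the vertices with $N^m_x\ge m^\theta$ contribute at most $R^m_{m^\theta}$. For $\theta'\le\theta$, those with $m^{\theta'}\le N^m_x<m^{\theta'+\varepsilon'}$ contribute at most $R^m_{m^{\theta'}}\,m^{D(\theta'+\varepsilon'-\theta)}$. Take $\varepsilon'$ small and cover $[0,\theta]$ by finitely many such intervals. The claim follows from Theorem 2.2, (5.4) and Lemma 2.3. By dominated convergence,
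$$\int\mathbb P^*_\mu(\mathcal G^c)\,\Pi(d\mu)\to0.\tag{5.6}$$

Explore the vertices with $N^m_x\ge1$ in breadth-first order, revealing at each one the first $N_x^m$ cycles of $Y(x)$. Stop before any vertex that would bring the accumulated charge above $B$. This takes a bounded number of steps, since each charge is at least $h^{2D}$. Let $O$ be the revealed data, together with any independent randomization used by the estimator. The event $\mathcal G$ is determined by $O$, and on $\mathcal G$ so is $\tilde F_n$.

When $x$ is reached, $N^m_x$ is already known and $Y(x)$ is independent of the earlier data. Suppose that $\zeta$ and $\zeta'$ differ only at index $j$. By the chain rule and Lemma 5.3, the relative entropy between the corresponding laws of $O$ is at most
$$C|\zeta_j-\zeta'_j|^2h^\beta B.\tag{5.7}$$

Divide $[0,1]$ into intervals of length $\lambda=1/\lceil(h^\beta B)^{1/2}\rceil$. Since $\xi(\theta)\ge\beta\theta/2$, we have $h^\beta B\ge c$. Using (5.2) and $ar\le\Xi(0)\le1$, we obtain
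$$h^\gamma\lambda\ge c\,(h^{\gamma'}/B)^{1/2}\ge c\,m^{-ar-\varepsilon/2}\ge c\,n^{-r-2\varepsilon}.\tag{5.8}$$

Condition on $(\zeta_i)_{i\ne j}$ and on the interval containing $\zeta_j$. Let $\mathbf P$ be the conditional law of $(\zeta_j,O)$. Let $\mathbf Q$ be the law under which $\zeta_j$ is still uniform on this interval, but $O$ is generated independently, with $\zeta_j$ replaced by the midpoint. By (5.7), $\mathrm{KL}(\mathbf P\,|\,\mathbf Q)\le C$. Consider the event
$$E=\mathcal G\cap\{\|\tilde F_n-F_1^\zeta\|_\infty\le n^{-r-3\varepsilon}\}.$$
Given $O$, the set of values of $\zeta_j$ for which $E$ occurs has diameter at most $Cn^{-r-3\varepsilon}h^{-\gamma}$, by (5.5). By (5.8), $\mathbf Q(E)\le Cn^{-\varepsilon}$. The entropy inequality
$$\mathbf P(E)\log\frac1{\mathbf Q(E)}\le\mathrm{KL}(\mathbf P\,|\,\mathbf Q)+\log2$$
now gives $\mathbf P(E)\le C/\log n$ for large $n$, uniformly in the conditioning.

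The survival probability is positive and does not depend on $\zeta$. Together with (5.6), this yields
$$\int\mathbb P^*_\mu\big(\|\tilde F_n-F_1\|_\infty\le n^{-r-3\varepsilon}\big)\,\Pi(d\mu)\to0 .$$
As $\varepsilon$ is arbitrary and $\Pi$ does not depend on it, the proof is complete. ∎
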